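\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\nb}{\mathrm{nb}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}

\begin{document}

\title{Gaussian double Markovian models with arbitrary connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

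\keywords{double Markovian model, conditional independence, trek rule,
connectedness, universality}

\begin{abstract}
A Gaussian double Markovian model is a set of covariance matrices in which one
graph prescribes zeros of the matrix and a second graph prescribes zeros of its
inverse. Boege, Kahle, Kretschmer and R\"ottger conjectured that all such models
are connected. We disprove this with a model on eleven variables that has
isolated correlation matrices. We then prove a universality theorem. For every
real algebraic set $V$ defined over the integers, there is a double Markovian
model whose correlation matrices form the disjoint union of a contractible set
and copies of $V$. Hence the components of these models realize the homotopy
types of all finite connected complexes, and deciding connectedness is hard for
the universal theory of the reals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

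An undirected graph can constrain a Gaussian distribution in two classical ways.
In a \emph{concentration graph model}, the non-edges are zeros of the inverse
covariance matrix \cite{Dempster,Lauritzen}. In a \emph{covariance graph model},
they are zeros of the covariance matrix itself \cite{Kauermann}. In either case
the model is, up to matrix inversion, a convex cone. Boege, Kahle, Kretschmer and
R\"ottger \cite{BKKR} studied what happens when both kinds of zeros are imposed at
once, by two graphs $G$ and $H$. They called the resulting set $\cm(G,H)$ a
\emph{double Markovian model}. These models are a basic test case for the problem
of understanding the geometry of Gaussian conditional independence models, which
was posed in \cite{Sturmfels} and pursued in \cite{DrtonXiao}.

Double Markovian models can be reducible and singular, but it is conjectured in
\cite{BKKR} that they are always connected. If so, every distribution in the model
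could be deformed to the standard normal distribution without leaving the model.
The conjecture is proved there when $G$ and $H$ share at most three edges, when
the endpoints of each non-edge of $G$ are joined by at most one path in $H$, and
when a single vertex lies on all such paths. The roles of $G$ and $H$ can be
exchanged in the last two cases.

In this paper we show that the conjecture is false, and that the failure is as bad
as possible. Theorem \ref{thm:eleven} gives a counterexample on eleven vertices
which can be checked by hand. Our main result is Theorem \ref{thm:main}. Starting
from any system of integer polynomials with real zero set $V$, it constructs in
polynomial time graphs $G$ and $H$ on some number $n$ of vertices such that the
correlation matrices in $\cm(G,H)$ form a space homeomorphic to
\[
(\text{a contractible set})\ \sqcup\ \big(V\times\{\pm1\}^{n-1}\big).
\]
This describes the whole model, and so it also gives hardness results for
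connectedness and for conditional independence inference.

Results of this kind go back to the universality theorem of Mn\"ev \cite{Mnev},
and rest on the idea of von Staudt that incidences can simulate arithmetic. The
closest earlier work is that of Boege \cite{BoegeIncidence,BoegeThesis}, who
encoded polynomial systems in Gaussian conditional independence constraints by
expressing incidences as vanishing inner products. We use this idea as well. His
encoding also uses \emph{dependence} statements, that is, inequations, which keep
the configuration from collapsing. A double Markovian model has no inequations and
always contains the totally collapsed configuration, namely the identity matrix.
Our main task is therefore to separate the intended solutions from all the
degenerate ones by equations alone.

The tool for this is the trek rule for directed acyclic graphs (DAGs) \cite{Trek}.
We place our models inside the model of a DAG with three layers, and enlarge the
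DAG by gluing on small pieces. Such gluing, with control over the treks between
old vertices, was used by Misra and Sullivant \cite{MS} to construct models with
monomial parametrizations. Our two gluing operations, \emph{attaching a square}
and \emph{attaching a ladder}, are designed so that all the equations but one
become homogeneous. The last equation says that a trek with two edges cancels a
trek with three edges. Either both treks vanish, and we can scale everything to
zero, or neither does, and then the equation fixes the scale.

Section \ref{sec:prelim} sets up the layered parametrization, and Section
\ref{sec:eleven} contains the small counterexample. The gluing operations are
developed in Section \ref{sec:gluing} and used in Section \ref{sec:main} to prove
the universality theorem. In Section \ref{sec:consequences} we derive its
consequences, and observe that the conjecture does hold for smooth models. Section
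\ref{sec:questions} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

Here we define the models and give the coordinates used in all of our
constructions. Let $\PD_n$ be the cone of real positive definite $n\times n$
matrices. For $\Sigma=(\sigma_{ij})\in\PD_n$ we write $K=(k_{ij})=\Sigma^{-1}$.
All topological statements refer to the Euclidean topology.

\begin{defn}[\cite{BKKR}]
Let $G$ and $H$ be simple graphs on the same set of $n$ vertices. The
\emph{double Markovian model} $\cm(G,H)$ is the set of all $\Sigma\in\PD_n$ such
that $k_{ij}=0$ for every non-edge $ij$ of $G$, and $\sigma_{ij}=0$ for every
non-edge $ij$ of $H$. The \emph{correlation model} $\cm_1(G,H)$ consists of the
matrices in $\cm(G,H)$ with unit diagonal.
\end{defn}

Rescaling the random variables does not change the zeros of $\Sigma$ or $K$. Thus
$\cm(G,H)$ is homeomorphic to $\cm_1(G,H)\times\rr_{>0}^n$, and one of the two is
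connected if and only if the other is.

\begin{conj}[\cite{BKKR}]\label{conj:connected}
For all graphs $G$ and $H$, the model $\cm_1(G,H)$ is connected.
\end{conj}

Suppose that the vertex set is partitioned as $A\sqcup\{b\}\sqcup C$. Take the DAG
with edges $a\to b$, $b\to c$ and $a\to c$ for all $a\in A$ and $c\in C$. Given
$u\in\rr^A$, $v\in\rr^C$ and $X\in\rr^{A\times C}$, define
\[
Z_a=\varepsilon_a,\qquad
Z_b=\sum_{a\in A}u_aZ_a+\varepsilon_b,\qquad
Z_c=v_cZ_b+\sum_{a\in A}X_{ac}Z_a+\varepsilon_c,
\]
where the $\varepsilon_i$ are independent standard normal variables. Let
$\Sigma(u,v,X)$ be the covariance matrix of $Z$, and put $Y=X+uv^T$.

\begin{lemma}\label{lem:layers}
The map sending $(u,v,X)$ to the correlation matrix of $\Sigma(u,v,X)$ is a
semialgebraic homeomorphism onto the set of positive definite correlation matrices
for which $\Sigma_{A,A}$ and $K_{C,C}$ are diagonal. For distinct $a,a'\in A$ and
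distinct $c,c'\in C$, the matrix $\Sigma(u,v,X)$ and its inverse satisfy
\begin{align*}
\sigma_{ab}&=u_a, & k_{bc}&=-v_c,\\
\sigma_{ac}&=Y_{ac}, & k_{ac}&=-X_{ac},\\
\sigma_{bc}&=v_c+\sum_{a\in A}u_aY_{ac}, &
k_{ab}&=-u_a+\sum_{c\in C}v_cX_{ac},\\
\sigma_{cc'}&=v_cv_{c'}+\sum_{a\in A}Y_{ac}Y_{ac'}, &
k_{aa'}&=u_au_{a'}+\sum_{c\in C}X_{ac}X_{a'c}.
\end{align*}
\end{lemma}

\begin{proof}
We have $Z_b=\varepsilon_b+\sum_au_a\varepsilon_a$ and
$Z_c=\varepsilon_c+v_c\varepsilon_b+\sum_aY_{ac}\varepsilon_a$, which gives the
left column. The matrix $K$ represents the quadratic form $\sum_i\varepsilon_i^2$
in the variables $Z_i$, which gives the right column. The same expressions show
that $\Sigma_{A,A}$ and $K_{C,C}$ are identity matrices.

Conversely, let $Z$ be a centered normal vector whose covariance matrix has
$\Sigma_{A,A}$ and $K_{C,C}$ diagonal. Regress $Z_b$ on $Z_A$, and regress $Z_C$
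on $Z_{A\cup\{b\}}$. Regard each $Z_a$ as its own residual. The residuals of $Z_C$
have covariance matrix $(K_{C,C})^{-1}$, so all $n$ residuals are independent.
There is a unique positive rescaling of the $Z_i$ which gives every residual
variance one. The regression coefficients of the rescaled variables are then the
unique preimage $(u,v,X)$, and they are continuous semialgebraic functions of
$\Sigma$.
\end{proof}

The left column is an instance of the trek rule \cite{Trek}, by which
$\sigma_{ij}$ is a sum of monomials, one for each pair of directed paths from a
common source to $i$ and to $j$. Note that the parameters $u$, $v$ and $X$ are
unrestricted. So if $H$ has no edge inside $A$ and $G$ has no edge inside $C$,
then $\cm_1(G,H)$ is homeomorphic to a real algebraic set, and we never need to
check positive definiteness.

\section{A model with isolated points}\label{sec:eleven}

Let $A=\{a_0,\ldots,a_4\}$ and $C=\{c_0,\ldots,c_4\}$, and put
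\[
S_1=\{1,2\},\qquad S_2=\{3\},\qquad S_3=\{2,4\},\qquad S_4=\{2,3\}.
\]
We define two graphs on $A\sqcup\{b\}\sqcup C$ by listing their non-edges. The
indices $i$ and $j$ run from $1$ to $4$.
\begin{enumerate}[i)]
\item The non-edges of $G$ are all pairs inside $C$, the pairs $a_ic_j$ with
$j\notin S_i$, the pairs $a_0a_i$, and
$a_0b,\ bc_0,\ a_4c_0,\ a_1a_2,\ a_1a_3$.
\item The non-edges of $H$ are all pairs inside $A$, the pairs $a_ic_j$ with
$j\in S_i$, the pairs $c_0c_j$, and
$a_0b,\ bc_0,\ c_1c_3,\ c_1c_4,\ c_2c_3,\ c_2c_4$.
\end{enumerate}

\begin{thm}\label{thm:eleven}
For these graphs on eleven vertices, $\cm_1(G,H)$ has at least $1024$ isolated
points. In particular, Conjecture \ref{conj:connected} is false.
\end{thm}

\begin{proof}
We use the coordinates of Lemma \ref{lem:layers}, and write $u_i$, $v_j$, $X_{ij}$
for $u_{a_i}$, $v_{c_j}$, $X_{a_ic_j}$. Let $U$ be the open set on which
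$u_1,\ldots,u_4,v_1,\ldots,v_4$ are nonzero. It suffices to show that the model has
exactly $1024$ points in $U$.

The conditions $\sigma_{a_0b}=k_{bc_0}=0$ say that $u_0=v_0=0$, so $X$ and $Y$
agree in row $0$ and in column $0$. For $1\le i,j\le4$, the non-edges between $A$
and $C$ give
\[
(X_{ij},Y_{ij})=\begin{cases}(-u_iv_j,\,0)& j\in S_i,\\
(0,\,u_iv_j)& j\notin S_i.\end{cases}
\]
On $U$ we can write $X_{i0}=u_i\alpha_i$, $X_{0j}=v_j\beta_j$ and $X_{00}=z$. The
non-edge $a_4c_0$ gives $\alpha_4=0$. Put $p_i=u_i^2$ and $q_j=v_j^2$. After
dividing by nonzero factors, the remaining zeros of $K$, at $a_0b$, $a_0a_i$,
$a_1a_2$ and $a_1a_3$, become
\begin{gather}
\sum_{j}q_j\beta_j=0,\qquad z\alpha_i=\sum_{j\in S_i}q_j\beta_j
\quad(1\le i\le 4),\label{eq:K1}\\
\alpha_1\alpha_2=-1,\qquad \alpha_1\alpha_3=-(1+q_2).\label{eq:K2}
\end{gather}
The remaining zeros of $\Sigma$ become
\begin{gather}
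\sum_ip_i\alpha_i=0,\qquad z\beta_j=\sum_{i:\,j\in S_i}p_i\alpha_i
\quad(1\le j\le4),\label{eq:S1}\\
\begin{aligned}
\beta_1\beta_3&=-(1+p_3),&\qquad \beta_2\beta_3&=-1,\\
\beta_1\beta_4&=-(1+p_2+p_4),&\qquad \beta_2\beta_4&=-(1+p_2).
\end{aligned}\label{eq:S2}
\end{gather}
In \eqref{eq:S1} we have used the first equation to simplify
$\sigma_{c_0c_j}/v_j=z\beta_j+\sum_{i:\,j\notin S_i}p_i\alpha_i$.

Since $\alpha_4=0$, the equations \eqref{eq:S1} are equivalent to
\[
z\beta_1=p_1\alpha_1,\quad z\beta_3=p_2\alpha_2,\quad z\beta_4=p_3\alpha_3,\quad
z\beta_2=z(\beta_1+\beta_4)=-z\beta_3 .
\]
As $\alpha_1\neq0$ by \eqref{eq:K2}, we have $z\ne0$. Hence $\beta_3=-\beta_2$, and
\eqref{eq:S2} gives $\beta_2^2=1$. The system is invariant under negating
$(z,\beta)$ and under negating $(z,\alpha)$. So we may assume that $\beta_2=1$ and
$z>0$, and multiply the number of solutions by four.

From \eqref{eq:S2} and $\beta_1+\beta_4=1$ we now obtain
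\[
\beta_1=1+p_3,\qquad \beta_4=-p_3,\qquad p_3=1+p_2,\qquad p_4=p_3^2 .
\]
Then $z\beta_4=p_3\alpha_3$ gives $\alpha_3=-z$. By \eqref{eq:K2} we have
$\alpha_1=(1+q_2)/z$ and $\alpha_2=-z/(1+q_2)$, and so $p_2=1+q_2$. The four
equations on the right of \eqref{eq:K1} read
\[
q_1\beta_1=1,\qquad q_3=\frac{z^2}{1+q_2},\qquad q_2+q_4\beta_4=-z^2,\qquad
q_2=q_3 ,
\]
and the equation on the left becomes $1-z^2-q_3=0$. Therefore
$z^2=1-q_2=q_2(1+q_2)$. As $q_2>0$, this forces $q_2=\sqrt2-1$. All other unknowns
are now determined:
\begin{align*}
p&=(\sqrt2,\ \sqrt2,\ 1+\sqrt2,\ 3+2\sqrt2),&
\alpha&=(\sqrt2/z,\ -z/\sqrt2,\ -z,\ 0),\\
q&=(1-1/\sqrt2,\ \sqrt2-1,\ \sqrt2-1,\ \sqrt2-1),&
\beta&=(2+\sqrt2,\ 1,\ -1,\ -1-\sqrt2),
\end{align*}
where $z=\sqrt{2-\sqrt2}$. Substitution shows that these values satisfy
\eqref{eq:K1}--\eqref{eq:S2}. All $p_i$ and $q_j$ are positive, and the signs of
the $u_i$ and $v_j$ are arbitrary. So there are $4\cdot2^8=1024$ points of the model
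in $U$.
\end{proof}

This argument says nothing about the points outside $U$. To describe an entire
model, we need gluing operations which pass on the property of being nonzero from
one parameter to the next.

\section{Attaching squares and ladders}\label{sec:gluing}

In this section we work with homogeneous equations on the edge weights of a
bipartite graph. They will be turned into zeros of $\Sigma$ and $K$ in Section
\ref{sec:main}.

\begin{defn}
An \emph{orthogonality system} $(B,P)$ consists of a finite bipartite graph $B$,
whose two vertex classes are called \emph{rows} and \emph{columns}, and a set $P$
of unordered pairs of vertices. Each pair in $P$ is required to have at least two
common neighbors. For $w\in\rr^{E(B)}$, let $w(x,y)$ be the weight of the edge
$xy$, or zero if there is no such edge, and put
\[
\ip xy=\sum_z w(x,z)\,w(y,z).
\]
We call $w$ a \emph{solution} if $\ip xy=0$ for all $\{x,y\}\in P$.
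\end{defn}

Every scalar multiple of a solution is a solution. We write $\nb(x)$ for the set of
neighbors of $x$ in $B$.

\begin{defn}
A path $(x,y,z)$ in $B$ is \emph{open} if $y$ is the only common neighbor of $x$ and
$z$. To \emph{attach a square} to an open path $(x,y,z)$, we add a new vertex $y'$
adjacent to $x$ and $z$, and we add the pairs $\{x,z\}$ and $\{y,y'\}$ to $P$.
\end{defn}

\begin{lemma}\label{lem:square}
After a square is attached to $(x,y,z)$, every solution of the new system restricts
to a solution of the old one. A solution of the old system with
$w(x,y)w(y,z)\neq0$ has exactly two extensions, given by
\[
\big(w(y',x),\,w(y',z)\big)=\pm\big(w(y,z),\,-w(y,x)\big).
\]
\end{lemma}

\begin{proof}
The only pair of old vertices that gains a common neighbor is $\{x,z\}$. It was not
in $P$, because the path was open. So the old equations are unchanged. The equation
$\ip y{y'}=0$ says that $(w(y',x),w(y',z))=\lambda\,(w(y,z),-w(y,x))$ for some
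$\lambda\in\rr$. The equation $\ip xz=0$ then reads
$(1-\lambda^2)\,w(y,x)w(y,z)=0$.
\end{proof}

Thus opposite edges of the square carry the same absolute weight. The next example
is the starting point of our construction.

\begin{ex}\label{ex:frame}
Let $B$ be the path with vertices $0,1,\ldots,5$, where $0,2,4$ are columns and
$1,3,5$ are rows, and let $P$ be empty. Write $e_i=w(i-1,i)$ for $1\le i\le5$.
Attach five squares in the order shown below. Each path is open at the time when it
is used. The last column assumes that all $e_i$ are nonzero.
\[
\begin{array}{c|c|c|ll}
\text{path}&\text{new vertex}&\text{new pairs}&
\multicolumn{2}{c}{\text{new weights}}\\ \hline
(1,2,3)&6&\{1,3\},\ \{2,6\}&|w(6,1)|=|e_3|,&|w(6,3)|=|e_2|\\
(3,4,5)&7&\{3,5\},\ \{4,7\}&|w(7,3)|=|e_5|,&|w(7,5)|=|e_4|\\
(0,1,6)&8&\{0,6\},\ \{1,8\}&|w(8,0)|=|e_3|,&|w(8,6)|=|e_1|\\
(4,3,6)&9&\{4,6\},\ \{3,9\}&|w(9,4)|=|e_2|,&|w(9,6)|=|e_4|\\
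(7,3,6)&10&\{6,7\},\ \{3,10\}&|w(10,7)|=|e_2|,&|w(10,6)|=|e_5|
\end{array}
\]
We call the resulting system the \emph{frame}. Its rows are $1,3,5,8,9,10$ and its
columns are $0,2,4,6,7$. For later use we record that
\begin{equation}\label{eq:nb}
\nb(0)=\{1,8\},\quad \nb(5)=\{4,7\},\quad \nb(4)=\{3,5,9\},\quad
\nb(7)=\{3,5,10\}.
\end{equation}
\end{ex}

By repeating the operation, we can carry a weight along a walk.

\begin{defn}
Let $(z_0,y_0,y_1)$ be an open path. Attach a square to it and call the new vertex
$z_1$. Once $z_i$ has been constructed, choose a neighbor $y_{i+1}$ of $y_i$ in the
current graph, different from $y_{i-1}$ and $z_i$. Attach a square to
$(z_i,y_i,y_{i+1})$ and call the new vertex $z_{i+1}$. After $\ell$ steps we say that
we have attached the \emph{ladder from $z_0$ along the walk} $y_0,\ldots,y_\ell$.
\end{defn}

\begin{lemma}\label{lem:ladder}
Each path $(z_i,y_i,y_{i+1})$ above is open at the time when it is used. If the
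weights on $z_0y_0$ and on the edges of the walk are nonzero, then every solution
satisfies
\[
|w(y_i,z_i)|=|w(y_0,z_0)|\quad\text{and}\quad
|w(z_{i-1},z_i)|=|w(y_{i-1},y_i)|\qquad(1\le i\le\ell).
\]
\end{lemma}

\begin{proof}
When $z_i$ is created, its neighbors are $y_i$ and $z_{i-1}$. By induction, the only
common neighbors of $z_{i-1}$ and $y_i$ at that time are $y_{i-1}$ and $z_i$. Hence
$y_{i+1}$ is not adjacent to $z_{i-1}$, and $(z_i,y_i,y_{i+1})$ is open. The formulas
follow from Lemma \ref{lem:square}.
\end{proof}

The walk may repeat vertices. By winding around a cycle, we can give one vertex as
many edges of nonzero weight as we like.

\begin{prop}\label{prop:wiring}
Let $N\ge1$. By attaching $4N+9$ squares to the frame, we can obtain a system with a
row $r_0$ and distinct new columns $o,d_1,\ldots,d_N,x_1,x_3,x_4,x_5$ such that:
\begin{enumerate}[i)]
\item the vertices $0,4,5,7$ have no new neighbors and lie in no new pair of $P$;
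\item $o$ is adjacent to $1$ and $r_0$, each $d_j$ is adjacent to $1$ but not to
$r_0$, and each $x_i$ is adjacent to $r_0$ but not to $1$;
\item any two of the columns $o,d_j,x_i$ have at most one common neighbor;
\item every choice of nonzero $e_1,\ldots,e_5$ extends to exactly $2^{4N+14}$
solutions. In each of them all weights are nonzero, and
\[
|w(r_0,o)|=|e_2|,\qquad |w(r_0,x_i)|=|e_i|\quad(i=1,3,4,5).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We attach three ladders. The first one goes from $z_0=9$ along the periodic walk
$6,1,2,3,6,1,2,3,\ldots$, up to $y_{4N+2}=2$. Put
\[
o=z_1,\qquad r_0=z_2,\qquad x_3=z_3,\qquad d_j=z_{4j+1}\quad(1\le j\le N).
\]
The vertex $r_0$ is adjacent to $y_2=2$. So we can extend this ladder by one more
step, with $y_{4N+3}=r_0$, and we put $x_4=z_{4N+3}$. The second ladder goes from
$10$ along $6,1,2,r_0$, and we call its new vertices $z_1',z_2',x_5$. The third goes
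from $8$ along $6,3,2,r_0$, and we call its new vertices $z_1'',z_2'',x_1$.

The three initial paths $(9,6,1)$, $(10,6,1)$ and $(8,6,3)$ are open when they are
used. Indeed, at those times we have $\nb(9)=\{4,6\}$, $\nb(10)=\{6,7\}$ and
$\nb(8)=\{0,6\}$, respectively, while $4$ and $7$ are not adjacent to $1$, and $0$
is not adjacent to $3$. None of the squares contains $0,4,5$ or $7$, which proves
i). In the final graph,
\begin{align*}
\nb(o)&=\{9,1,r_0\},& \nb(d_j)&=\{z_{4j},1,z_{4j+2}\},& \nb(x_1)&=\{r_0,z_2''\},\\
\nb(x_3)&=\{r_0,3,z_4\},& \nb(x_4)&=\{r_0,z_{4N+2}\},& \nb(x_5)&=\{r_0,z_2'\}.
\end{align*}
This gives ii) and iii).

Together with the frame we have attached $4N+14$ squares, so the first two claims in
iv) follow from Lemma \ref{lem:square}. By Lemma \ref{lem:ladder}, the edges $r_0o$
and $r_0x_3$ have the same absolute weights as the edges $\{1,2\}$ and $\{2,3\}$.
Likewise $r_0x_1$, $r_0x_4$ and $r_0x_5$ have the same absolute weights as
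$\{6,8\}$, $\{6,9\}$ and $\{6,10\}$. Now use the table in Example \ref{ex:frame}.
\end{proof}

\section{The universality theorem}\label{sec:main}

We first rewrite a polynomial system in terms of orthogonality between vectors. We
then glue these vectors to the system of Proposition \ref{prop:wiring}.

\begin{defn}
A system of equations in variables $t_i$, $i\in I$, is \emph{elementary} if
$|I|\geq 3$, it contains the equation $t_\infty=1$ for a distinguished index
$\infty\in I$, and each of its other equations has one of the forms
\[
t_i=1,\qquad t_i+t_j=t_k,\qquad t_j=t_i^2+2t_i,
\]
with $i,j,k$ distinct and different from $\infty$.
\end{defn}

\begin{lemma}\label{lem:elementary}
Given integer polynomials with real zero set $V$, one can construct in polynomial
time an elementary system whose real solution set is the graph of a polynomial map
on $V$.
\end{lemma}

\begin{proof}
We evaluate the polynomials one operation at a time, with a new variable for each
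intermediate value. Constants equal to one, sums and differences are available
directly. A variable $t$ can be copied by computing $(t+1)-1$, so the requirement of
distinct indices is no restriction. With $\varphi(t)=t^2+2t$ we have
\[
2ss'=\varphi(s+s')-\varphi(s)-\varphi(s').
\]
So a product is the unique value whose sum with a copy of itself equals the right
side. Coefficients and exponents are handled by repeated doubling and squaring.
Finally, we impose $f=0$ in the form $f+1=1$. Every new variable is a polynomial in
the original ones.
\end{proof}

A \emph{vector system} on $I$ is a list of unknown vectors in $\rr^I$ together with
a list of constraints. Each vector has a prescribed \emph{support}, outside which it
is zero. Its entries on the support may or may not vanish. Each constraint concerns
two different vectors $\bs,\bs'$ whose supports meet, and has the form
\[
\bs\perp\bs',\quad\text{which means}\quad 1+\bs\cdot\bs'=0 .
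\]

\begin{lemma}\label{lem:vectors}
Let $\Phi$ be an elementary system with index set $I$. One can construct in
polynomial time a vector system on $I$, containing two vectors $\bg$ and $\by$ with
support $I$, that has the following property. Its solutions correspond bijectively to
the pairs $(\bg,t)$, where $\bg\in\{\pm1\}^I$ and $t$ is a real solution of $\Phi$.
Under this correspondence $\by_i=\bg_it_i$, and all vectors are polynomial functions
of $(\bg,t)$.
\end{lemma}

\begin{proof}
For each $i\in I$ take vectors $\bp^i$ and $\bn^i$ with support $\{i\}$, and impose
$\bp^i\perp\bg$ and $\bn^i\perp\bp^i$. These constraints say that $\bg_i\neq0$,
$\bp^i_i=-1/\bg_i$ and $\bn^i_i=\bg_i$. Thus for any vector $\bs$,
\[
\bs\perp\bp^i\iff\bs_i=\bg_i,\qquad\qquad \bs\perp\bn^i\iff \bs_i=-1/\bg_i .
\]
For each $i$ choose two other indices $j,k$ and a vector $\bh^i$ with support
$\{i,j,k\}$, and impose $\bh^i\perp\bp^i,\bn^j,\bn^k,\bg$. The first three
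constraints determine $\bh^i$, and the fourth becomes $1+\bg_i^2-2=0$. So the
solutions at this stage are indexed by $\bg\in\{\pm1\}^I$. Now add the vector $\by$,
put $t_i=\bg_i\by_i$, and treat the equations of $\Phi$ as follows.

\textbf{Case I:} $t_i=1$. Impose $\by\perp\bp^i$. In particular, $t_\infty=1$.

\textbf{Case II:} $t_i+t_j=t_k$. Take a new vector $\bs$ with support
$\{i,j,k,\infty\}$, and impose $\bs\perp\bp^i,\bp^j,\bn^k,\bn^\infty,\by$. The first
four constraints determine $\bs$, and the last becomes $1+t_i+t_j-t_k-1=0$.

\textbf{Case III:} $t_j=t_i^2+2t_i$. Take a new vector $\bs$ with support
$\{i,\infty\}$, and impose $\bs\perp\bp^i,\by$. This gives $\bs_i=\bg_i$ and
$\bs_\infty=-\bg_\infty(1+t_i)$. Take another new vector $\bs'$ with support
$\{i,j,\infty\}$, and impose $\bs'\perp\bp^j,\bn^\infty,\bs,\by$. The first three
constraints give
\[
\bs'_j=\bg_j,\qquad \bs'_\infty=-\bg_\infty,\qquad \bs'_i=-\bg_i(2+t_i).
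\]
The last one then becomes $1-(2+t_i)t_i+t_j-1=0$.

In each case the new vectors are determined by $(\bg,t)$, and the only condition
placed on $t$ is the required equation.
\end{proof}

We now have all the pieces needed for the main theorem.

\begin{thm}\label{thm:main}
Let $V$ be the real zero set of a finite system of integer polynomials. From this
system one can construct, in polynomial time, graphs $G$ and $H$ on a common set of
$n$ vertices such that
\[
\cm_1(G,H)=\cm^{(0)}\sqcup\cm^{(1)},
\]
where both pieces are closed, and
\begin{enumerate}[i)]
\item $\cm^{(0)}$ is contractible and contains the identity matrix;
\item $\cm^{(1)}$ is semialgebraically homeomorphic to $V\times\{\pm1\}^{n-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1: The orthogonality system.}
Take the elementary system of Lemma \ref{lem:elementary}. Add four new indices,
named $x_1,x_3,x_4,x_5$, and the equations
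\begin{equation}\label{eq:ratios}
t_{x_1}=1,\qquad t_{x_3}=1,\qquad t_{x_4}=1,\qquad t_{x_1}+t_{x_3}=t_{x_5}.
\end{equation}
Call the result $\Phi$, and let $I$ be its index set. Its solution set is again the
graph of a polynomial map on $V$. Apply Lemma \ref{lem:vectors}, and list the vectors
as $\by^0,\by^1,\ldots,\by^N$ with $\by^0=\by$.

Take the system of Proposition \ref{prop:wiring} for this $N$, and identify its
columns $x_i$ with the indices of the same names. Enlarge it as follows.
\begin{enumerate}[a)]
\item Add the other $|I|-4$ elements of $I$ as new columns, each adjacent to $r_0$.
\item For $1\le j\le N$, add a new row $r_j$ adjacent to $o$, to $d_j$, and to the
columns in the support of $\by^j$.
\item Add the pairs $\{o,d_j\}$ and $\{1,r_j\}$ to $P$, for $1\le j\le N$.
\item Add the pair $\{r_j,r_k\}$ to $P$ for each constraint $\by^j\perp\by^k$, where
$0\le j,k\le N$.
\end{enumerate}
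Let $(B,P)$ be the resulting system. Each new column has only one old neighbor, and
the old neighbors of the new rows are among the columns $o,d_j,x_i$. By Proposition
\ref{prop:wiring} iii), no two of these columns formed a pair in $P$. Hence the old
equations are unchanged. Moreover, \eqref{eq:nb} still holds, and the only pairs in
$P$ that meet $\{0,4,5,7\}$ are
\begin{equation}\label{eq:special}
\{3,5\},\quad\{0,6\},\quad\{4,7\},\quad\{4,6\},\quad\{6,7\}.
\end{equation}

\textbf{Step 2: The graphs.}
Let $A$ be the set of rows other than $5$, and $C$ the set of columns other than $0$.
Let $b$ be one further vertex, which will stand for both $5$ and $0$. The set
$A\sqcup\{b\}\sqcup C$ has
\[
n=|V(B)|-1=5N+|I|+15
\]
elements. We define $G$ and $H$ on this set by their non-edges.
\begin{enumerate}[a)]
\item The non-edges of $G$ are all pairs inside $C$, the pairs in $A\times C$ that
are not edges of $B$, the pairs $\{b,c\}$ with $c\in C\setminus\{4,7\}$, the pairs of
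$P$ that lie inside $A$, and $\{3,b\}$.
\item The non-edges of $H$ are all pairs inside $A$, the pairs $\{a,b\}$ with
$a\in A\setminus\{1,8\}$, the pairs of $P$ that lie inside $C$, and the two pairs
$\{b,6\}$ and $\{2,4\}$.
\end{enumerate}
We use the coordinates of Lemma \ref{lem:layers}. The first three families in a) and
the first two in b) say that $X$ is supported on the edges of $B$, that $u$ is
supported on $\nb(0)$, and that $v$ is supported on $\nb(5)$. Put
$\kappa=(1+u_1^2+u_8^2)^{1/2}$. The formulas
\[
w(a,c)=X_{ac},\qquad w(a,0)=u_a,\qquad w(5,c)=\kappa v_c
\]
define a semialgebraic homeomorphism from the set of such triples $(u,v,X)$ to
$\rr^{E(B)}$. Substituting $Y=X+uv^T$ in Lemma \ref{lem:layers}, we get
\begin{equation}\label{eq:entries}
\begin{aligned}
k_{aa'}&=\ip a{a'},&\qquad
\sigma_{cc'}&=\ip c{c'}+v_c\ip0{c'}+v_{c'}\ip0c,\\
k_{ab}&=-u_a+\ip a5/\kappa,&\qquad
\sigma_{bc}&=\kappa^2v_c+\ip0c .
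\end{aligned}
\end{equation}

For a pair of $P$ that is not listed in \eqref{eq:special}, the corresponding entry
of $K$ or $\Sigma$ is just the inner product, since $v_c=0$ for $c\notin\{4,7\}$. By
\eqref{eq:nb} we have $u_3=v_6=0$, and $\ip04=\ip07=0$ identically. So the entries
corresponding to \eqref{eq:special} are
\begin{gather*}
k_{3b}=\ip35/\kappa,\qquad \sigma_{b6}=\ip06,\qquad \sigma_{47}=\ip47,\\
\sigma_{46}=\ip46+v_4\ip06,\qquad \sigma_{67}=\ip67+v_7\ip06 .
\end{gather*}
These all vanish if and only if the five inner products do. It remains to consider
$\{2,4\}$. The only common neighbor of $2$ and $4$ is $3$, and the only common
neighbor of $0$ and $2$ is $1$. Therefore
\[
\sigma_{24}=e_3e_4+e_1e_2e_5/\kappa .
\]
The two terms come from the treks $2\leftarrow3\to4$ and $2\leftarrow1\to b\to4$. We
conclude that $\cm_1(G,H)$ is semialgebraically homeomorphic to the set $W$ of
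solutions of $(B,P)$ that satisfy
\begin{equation}\label{eq:trek}
\kappa\,e_3e_4+e_1e_2e_5=0 .
\end{equation}
Let $W_0$ and $W_1$ be the parts of $W$ where $e_3e_4=0$ and $e_3e_4\neq0$,
respectively. Let $\cm^{(0)}$ and $\cm^{(1)}$ be the corresponding parts of the model.

\textbf{Step 3: Both treks vanish.}
By \eqref{eq:trek}, $W_0$ is the set of solutions of $(B,P)$ with
$e_3e_4=e_1e_2e_5=0$. All of these equations are homogeneous. So $W_0$ is closed, and
scalar multiplication contracts it to $w=0$, which corresponds to the identity
matrix.

\textbf{Step 4: Neither trek vanishes.}
Let $w\in W_1$. By \eqref{eq:trek}, all of $e_1,\ldots,e_5$ are nonzero, so
Proposition \ref{prop:wiring} iv) applies. The common neighbors of $o$ and $d_j$ are
exactly $1$ and $r_j$, and those of $1$ and $r_j$ are exactly $o$ and $d_j$. Hence
the equations added in Step 1 c) are those of a square. As in Lemma
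\ref{lem:square}, they are equivalent to
\begin{equation}\label{eq:anchor}
\big(w(r_j,o),\,w(r_j,d_j)\big)=\pm\big(w(1,d_j),\,-w(1,o)\big)
\qquad(1\le j\le N).
\end{equation}
Thus $w(r_j,o)\ne0$ for $0\le j\le N$, and we can define
\[
\by^j_x=\frac{w(r_j,x)}{w(r_j,o)}\qquad(x\in I).
\]
The common neighbors of two rows $r_j$ and $r_k$ lie in $\{o\}\cup I$, so
\[
\ip{r_j}{r_k}=w(r_j,o)\,w(r_k,o)\,(1+\by^j\cdot\by^k).
\]
Therefore the equations added in Step 1 d) say precisely that the $\by^j$ solve the
vector system. Let $(\bg,t)$ be the corresponding pair from Lemma \ref{lem:vectors}.

By Proposition \ref{prop:wiring} iv) we have $|t_{x_i}|=|e_i|/|e_2|$. So
\eqref{eq:ratios} gives
\[
|e_1|=|e_2|=|e_3|=|e_4|=\tau,\qquad |e_5|=2\tau
\]
for some $\tau>0$. Since $u_1=e_1$ and $|u_8|=|e_3|$, we have $\kappa^2=1+2\tau^2$.
Equation \eqref{eq:trek} now says that $e_3e_4$ and $e_1e_2e_5$ have opposite signs,
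and that $\kappa=2\tau$. The latter means that $\tau^2=1/2$. In particular
$|e_3e_4|=1/2$ on $W_1$, so $W_1$ is closed.

Conversely, these conditions describe $W_1$ completely. A point of $W_1$ is
obtained, in exactly one way, by choosing
\begin{enumerate}[a)]
\item one of the $2^4$ admissible sign patterns for $e_1,\ldots,e_5$, with
$\tau^2=1/2$;
\item one of the $2^{4N+14}$ extensions in Proposition \ref{prop:wiring} iv);
\item one of the $2^N$ sign patterns in \eqref{eq:anchor};
\item the signs $\bg_x$ for the $|I|-4$ indices $x$ other than the $x_i$;
\item a real solution $t$ of $\Phi$.
\end{enumerate}
The four remaining signs $\bg_{x_i}$ are forced, because $\by^0_{x_i}$ is fixed by
a) and b) and $t_{x_i}$ is positive. The number of discrete choices in a)--d) is
$2^{5N+|I|+14}=2^{n-1}$. For fixed discrete choices, $w$ is a polynomial function of
$t$. In the other direction, the discrete choices and $t$ are continuous
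semialgebraic functions of $w\in W_1$. Hence $W_1$ is semialgebraically homeomorphic
to $V\times\{\pm1\}^{n-1}$.

Finally, $N$ and $|I|$ are polynomial in the size of the input, so the construction
takes polynomial time.
\end{proof}

\section{Consequences and the smooth case}\label{sec:consequences}

Our first corollary says that there is no restriction on the homotopy type of a
component, apart from the one shared by all semialgebraic sets.

\begin{cor}\label{cor:homotopy}
Every finite connected simplicial complex $\Delta$ is homotopy equivalent to a
connected component of some double Markovian model.
\end{cor}

\begin{proof}
Let $\Delta$ have vertex set $\{1,\ldots,m\}$. Let $\phi_1,\ldots,\phi_r$ be the
polynomials $-\xi_i$, $\pm(\xi_1+\cdots+\xi_m-1)$, and $\pm\prod_{i\in F}\xi_i$ for
the non-faces $F$ of $\Delta$. The function $\phi=\max_l\phi_l$ on $\rr^m$ is
continuous, semialgebraic, nonnegative and proper. Its zero set is the standard
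geometric realization $|\Delta|$. So the sets $U_\epsilon=\{\phi<\epsilon\}$ form a
neighborhood basis of $|\Delta|$.

By Hardt's theorem \cite[Thm 9.3.2]{BCR}, the map $\phi$ is a trivial fibration over
some interval $(0,\epsilon_0)$. Hence $U_{\epsilon'}\subset U_\epsilon$ is a homotopy
equivalence for $0<\epsilon'<\epsilon<\epsilon_0$. Fix an integer $M>1/\epsilon_0$.
Choose a regular neighborhood $R$ of the polyhedron $|\Delta|$ and a number
$\epsilon'<1/M$ with
\[
|\Delta|\subset U_{\epsilon'}\subset R\subset U_{1/M}.
\]
Both composites of two consecutive inclusions are homotopy equivalences. It follows
that all three inclusions are, and so $U_{1/M}\simeq|\Delta|$.

The real algebraic set defined by the equations $\eta_l^2\,(1-M\phi_l(\xi))=1$, for
$1\le l\le r$, is homeomorphic to $U_{1/M}\times\{\pm1\}^r$. Apply Theorem
\ref{thm:main} to it.
\end{proof}

Deciding whether a system of integer polynomials has a real zero is complete for the
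class $\exists\rr$ (see \cite{Compendium}). The complementary class $\forall\rr$
contains coNP. Boege \cite{BoegeIncidence} proved that the implication problem for
arbitrary Gaussian conditional independence statements is polynomial-time equivalent
to the existential theory of the reals. Part ii) below shows that the double
Markovian statements already have this complexity.

\begin{cor}\label{cor:complexity}
Suppose that graphs $G$ and $H$ are given as input.
\begin{enumerate}[i)]
\item Deciding whether $\cm(G,H)$ is connected is $\forall\rr$-hard. So is deciding
whether it is contractible.
\item Given also three vertices $i,j,l$, deciding whether $i$ and $j$ are
conditionally independent given $l$ throughout $\cm(G,H)$ is $\forall\rr$-complete.
\end{enumerate}
\end{cor}

\begin{proof}
The model in Theorem \ref{thm:main} is contractible if $V$ is empty, and disconnected
otherwise. This proves i).

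In the same model $\sigma_{24}=0$. So $2$ and $4$ are conditionally independent given
$b$ if and only if $\sigma_{b2}\sigma_{b4}=0$. By \eqref{eq:entries} we have
$\sigma_{b2}\sigma_{b4}=\kappa\,e_1e_2e_5$, which vanishes exactly on $W_0$. Thus the
statement holds throughout the model if and only if $V$ is empty. For membership in
$\forall\rr$, note that a counterexample consists of matrices $L,\Sigma,K$ with
$\Sigma=LL^T$ and $\Sigma K=\mathrm{Id}$, with the prescribed zeros, and with
$\sigma_{ij}\sigma_{ll}\neq\sigma_{il}\sigma_{jl}$.
\end{proof}

Let $k$ be the number of common edges of $G$ and $H$. It is shown in \cite{BKKR} that
$\dim\cm_1(G,H)\le k$, and that the model is smooth of dimension $k$ when $G\cup H$
is complete. Dempster's theorem on covariance selection settles Conjecture
\ref{conj:connected} whenever this bound is attained. As a result, every
counterexample must be singular at the identity matrix.

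\begin{prop}\label{prop:smooth}
If $\dim\cm_1(G,H)=k$, then $\cm_1(G,H)$ is homeomorphic to $\rr^k$. This is the case
when $G\cup H$ is complete, and when $\cm_1(G,H)$ is a $C^1$ submanifold near the
identity matrix.
\end{prop}

\begin{proof}
Let $\pi$ be the projection of a symmetric matrix to its diagonal entries and its
entries on $E(G)$. Dempster's theorem \cite{Dempster} says that $\pi$ maps
$\cm(G,K_n)$ bijectively onto the open convex cone $\pi(\PD_n)$. The differential of
$K\mapsto\pi(K^{-1})$, in a direction $D$ supported on the diagonal and $E(G)$, is
$-\pi(\Sigma D\Sigma)$. It is injective because
$\operatorname{tr}(D\Sigma D\Sigma)>0$ for $D\neq0$. So the inverse of this bijection
is real analytic.

Let $\Omega$ be the slice of $\pi(\PD_n)$ on which the diagonal entries are one and
the entries on $E(G)\setminus E(H)$ are zero. It is a nonempty convex open subset of
$\rr^k$. The map $\pi$ identifies $\cm_1(G,H)$ with the common zero set in $\Omega$ of
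the analytic functions $\sigma_{ij}$, where $ij$ runs over the non-edges of $G\cup H$.
If this semialgebraic set has dimension $k$, then it has interior points, and so it is
all of $\Omega$. If $G\cup H$ is complete, there are no such functions at all.

Finally, for each common edge $ij$ the model contains the segment of matrices
$\mathrm{Id}+s(E_{ij}+E_{ji})$ with $|s|<1$. If the model is a $C^1$ submanifold near
the identity, then its tangent space there contains these $k$ independent directions.
Its dimension is therefore $k$.
\end{proof}

\section{Open questions}\label{sec:questions}

We end with three questions that our constructions do not answer. The first concerns
the size of a counterexample. We have not shown that the one in Theorem
\ref{thm:eleven} is minimal.

\begin{ques}
What is the smallest number of vertices of a disconnected double Markovian model?
\end{ques}

By Proposition \ref{prop:smooth}, a model can be disconnected only if some pair of
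vertices is a non-edge of both graphs. The example in Section \ref{sec:eleven} has
sixteen such pairs, and their number is unbounded in Theorem \ref{thm:main}.

\begin{ques}
Is there a disconnected model in which $G$ and $H$ have exactly one common non-edge?
Does universality hold with a bounded number of common non-edges?
\end{ques}

Our constructions also use different zero patterns for $\Sigma$ and $K$, since the
layers $A$ and $C$ are independent sets in different graphs.

\begin{ques}
Does Theorem \ref{thm:main} remain true if we require that $G=H$?
\end{ques}

\end{document}
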